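\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\K}{\mathcal{K}}
\begin{document}

\title{QCD critical end point from sharp bounds on baryon number fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using only the positivity of the canonical partition functions, we prove that the
skewness $S\sigma$ and kurtosis $\kappa\sigma^2$ at any point of an isotherm force a
Lee--Yang zero with
$|\Im\mu_B|\le\pi T/\sqrt{\max\{\kappa\sigma^2,\,3(S\sigma)^2-2\kappa\sigma^2\}}$.
The constant $\pi$ is optimal. Higher cumulants give decreasing upper bounds that
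converge to the exact distance of the zeros from the real axis. A version with explicit
error terms also confines $\Re\mu_B$. A peak of $\kappa\sigma^2$ along the freeze-out
line does not by itself imply a critical end point (CEP), since a gas with no phase
transition can approximate any non-negative profile. The sequence of bounds provides a
model-independent signature: it tends to zero on an isotherm through a CEP, and it can
do so only if zeros come arbitrarily close to the real axis.
\end{abstract}

\section{Introduction}

Whether the chiral crossover of Quantum Chromodynamics (QCD) ends in a critical end
point (CEP) at finite baryon density is still unknown. The question drives the beam
energy scan at RHIC and the programs at FAIR and NICA.

The main observables are the higher cumulants of the baryon number, which grow with the
correlation length \cite{Stephanov}. Their net-proton counterparts have been measured
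from $\sqrt{s_{NN}}=200$ down to $7.7$~GeV \cite{STAR}. Xu, Li and Huang \cite{XLH}
computed the kurtosis $\kappa\sigma^2$ in a realistic Polyakov--Nambu--Jona-Lasinio
(rPNJL) model with a CEP at $(\mu_B,T)=(720,93)$~MeV. They found a peak near $5$~GeV
along the freeze-out line and proposed it as a clean signature of the CEP. Functional
QCD now favors a CEP at $\mu_B\simeq600$--$650$~MeV and also gives a peak
\cite{Ripples,Lu,FP}. By moving the CEP within an effective theory, Fu et al.\
\cite{Ripples} found that its location is encoded mainly in the height of the peak.
These studies go from a calculated equation of state to the cumulants. An experiment
needs the opposite inference.

The natural quantity to infer is the distance $\Delta$ of the Lee--Yang zeros from the
real $\mu_B/T$ axis, which vanishes at a CEP \cite{LY}. Zeros have been estimated from
high cumulants \cite{FG} and, in QCD, from Pad\'e approximants \cite{Pade}. These
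estimates carry no guarantee at finite order, and a recent lattice study finds that
Pad\'e poles at low temperature can be artifacts \cite{Clarke}. The closest rigorous
result comes from probability theory. Michelen and Sahasrabudhe \cite{MS} proved that
the cumulants $C_n$ obey
\begin{equation}
|C_n|/C_2\le n!/(c\Delta)^{n-2},\qquad n\ge3,
\label{MSbound}
\end{equation}
with an absolute constant $c$. Eremenko and Fryntov \cite{EF} gave a shorter proof with
an unspecified constant. The explicit value extracted in Ref.~\cite{HST} is
$c=2^{-3248}$, far too small to apply to data.

In this paper we obtain the sharp constraints that $\Delta$ imposes on the cumulants of
every order, including Eq.~(\ref{MSbound}) with the optimal $c=1$. We show that these
constraints determine $\Delta$, and we localize them in $\Re\mu_B$. This turns the
signature of Refs.~\cite{XLH,Ripples} into a quantitative statement that needs no
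model, no scaling assumption and no freeze-out parametrization.

\section{Model setup}

We fix the temperature and write $z=x+iy=\mu_B/T$. Any other chemical potentials are
held at fixed real values. In a finite volume $V$ with finitely many quark modes,
\begin{equation}
Z(z)=\sum_B Z_B\,e^{Bz},\qquad Z_B={\rm Tr}_B\,e^{-H/T}\ge0,
\label{Z}
\end{equation}
is a finite sum over integers $B$, which we take to have at least two nonzero terms.
This is our only assumption until the volume and the cutoff are removed in
Corollary~\ref{cor}. It implies
\begin{equation}
|Z(x+iy)|\le Z(x).
\label{ridge}
\end{equation}
The zeros of $Z$ are non-real, come in conjugate pairs and repeat with period $2\pi i$.
Let $z_j=x_j+iy_j$ list all those with $y_j>0$, with multiplicity. The Lee--Yang gap is
\begin{equation}
\Delta=\min_j y_j\in(0,\pi].
\end{equation}
The cumulants are $C_n=\partial_x^n\ln Z$.

For a trial gap $\delta>0$ we always write $q=\pi/\delta$ and
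\begin{equation}
\phi(x)=\partial_x^2\ln(1+e^{qx})=\frac{q^2}{4}\sech^2\frac{qx}{2}.
\end{equation}
This is the variance due to one fermion level of baryon number $q$. The following sum
rule says that any system (\ref{Z}) fluctuates exactly like an ideal gas of such
fermions, up to one term for each zero below the trial gap.

\begin{lemma}\label{lem}
For every $\delta>0$ there is a finite positive measure $\rho$ such that
\begin{equation}
C_2(x)=\int\phi(x-E)\,d\rho(E)+\sum_{y_j<\delta}K_{y_j}(x-x_j)
\label{sumrule}
\end{equation}
for all real $x$. Here $K_y$ is smooth and even, and for $s=q|x|>0$, $\theta=qy$,
\begin{equation}
K_y(x)=\frac{q^2}{\pi}\sum_{m\ge1}e^{-ms}
\big[(1-ms)\sin m\theta-m(2\pi-\theta)\cos m\theta\big].
\label{kernel}
\end{equation}
\end{lemma}

\begin{proof}
With conjugate zeros paired, Hadamard's factorization reads
$Z=e^{a+bz}\prod_j(1-z/z_j)(1-z/\bar z_j)$ with real $a,b$. Define
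$g(x)=\ln Z(x)-\ln|Z(x+2i\delta)|$. It is non-negative by Eq.~(\ref{ridge}). It is
integrable, because its singularities are logarithmic and one term of (\ref{Z})
dominates exponentially as $x\to\pm\infty$. With $\xi_j=x-x_j$,
\[
C_2=\sum_j\frac{2(y_j^2-\xi_j^2)}{(\xi_j^2+y_j^2)^2},\qquad
g=\frac12\sum_j\ln\frac{(\xi_j^2+y_j^2)^2}
{[\xi_j^2+(y_j-2\delta)^2][\xi_j^2+(y_j+2\delta)^2]}.
\]
In both series the terms have $L^2$ norm $O(y_j^{-3/2})$, so the transform
$\hat f(k)=\int fe^{-ikx}dx$ can be taken term by term. The transform of
$\ln[(x^2+u^2)/(x^2+v^2)]$ is $2\pi(e^{-|kv|}-e^{-|ku|})/|k|$, and we get
\begin{align*}
\hat C_2&=2\pi|k|\sum_je^{-ikx_j}e^{-|k|y_j},\\
\hat g&=\frac{\pi}{|k|}\sum_je^{-ikx_j}
\Big[e^{-|k||y_j-2\delta|}+e^{-|k|(y_j+2\delta)}-2e^{-|k|y_j}\Big].
\end{align*}
For $y_j\ge2\delta$ the bracket is $4e^{-|k|y_j}\sinh^2k\delta$. For $y_j<2\delta$ it
is the same expression minus $2\sinh[|k|(2\delta-y_j)]$. Solving for $\hat C_2$ and
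using $\hat\phi=\pi k/\sinh k\delta$ gives
\begin{equation}
\hat C_2=\hat\phi\,\Bigg[\frac{\hat\phi\,\hat g}{2\pi^2}
+\sum_{y_j<2\delta}e^{-ikx_j}\frac{\sinh[k(2\delta-y_j)]}{\sinh k\delta}\Bigg].
\label{fourier}
\end{equation}
The first term in the bracket is the transform of $\phi*g/(2\pi^2)\ge0$. For
$0<u<\delta$, the ratio $\sinh ku/\sinh k\delta$ is the transform of the positive
function
\[
\frac{1}{2\delta}\,\frac{\sin qu}{\cosh qx+\cos qu},
\]
and for $u=\delta$ it is the transform of a unit point mass. Hence the first term and
the zeros with $\delta\le y_j<2\delta$ together define a finite positive measure
$\rho$.

Each remaining zero, $0<y<\delta$, contributes
\[
K_y(x)=\frac12\int dk\,e^{ikx}\,\frac{k\sinh[k(2\delta-y)]}{\sinh^2k\delta}.
\]
For $x>0$ we close the contour in the upper half plane. The double pole at $k=imq$
contributes $(\pi i/\delta^2)\,\partial_k\{k\sinh[k(2\delta-y)]e^{ikx}\}$, which is the
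$m$th term of Eq.~(\ref{kernel}).
\end{proof}

For $\delta=\Delta=\pi$, Eq.~(\ref{sumrule}) is the classical decomposition of a
real-rooted generating polynomial into Bernoulli factors \cite{Pitman}, whose failure
has been used to detect interactions in electron counting \cite{KFB}. The idea of
comparing $\ln|Z|$ on two parallel lines comes from Refs.~\cite{MS,EF}; in
Ref.~\cite{EF} it shows that $|Z(x+iy)|$ decreases for $0<y<\Delta/2$. Related
positivity properties of zero-free sectors go back to Ref.~\cite{BDPW}.
Equation~(\ref{fourier}) keeps the zeros between the two lines explicitly, which gives
both the sharp constants and the localization.

\section{Analytical results}

The susceptibilities are $\chi_n=C_n/(VT^3)$. We write $R_n=\chi_n/\chi_2$, so that
$R_3=S\sigma$ and $R_4=\kappa\sigma^2$. With $t=\tanh[q(E-x)/2]$, the addition formula
for $\cosh$ gives
\begin{equation}
\frac{\phi(x+h-E)}{\phi(x-E)}
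=\Big[\cosh\frac{qh}{2}-t\sinh\frac{qh}{2}\Big]^{-2}
\equiv G_t(h)=\sum_{n\ge0}Q_n(t)\frac{(qh)^n}{n!}.
\label{G}
\end{equation}
For $t\in[-1,1]$ the bracket can vanish only if $e^{qh}$ is negative. Thus $G_t(h)$ is
jointly continuous, and analytic in $h$, for $|\Im h|<\delta$. The polynomial $Q_n$ has
degree exactly $n$:
\[
Q_0=1,\quad Q_1=t,\quad Q_2=\tfrac12(3t^2-1),\quad Q_3=3t^3-2t,\quad
Q_4=\tfrac12(15t^4-15t^2+2).
\]
We call $(\chi_2,\dots,\chi_N)$ \emph{$q$-admissible} if some positive measure $\nu$ on
$[-1,1]$ satisfies
\begin{equation}
\chi_{n+2}=q^n\int Q_n\,d\nu,\qquad 0\le n\le N-2.
\label{adm}
\end{equation}
This is a finite algebraic test. Equation~(\ref{adm}) fixes the moments
$M_n=\int t^nd\nu$ as linear combinations of the susceptibilities. By the solution of
the truncated moment problem on an interval \cite{KN}, for $N=2r+2$ the measure exists
if and only if both matrices
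\begin{equation}
(M_{i+j})_{i,j=0}^{r},\qquad (M_{i+j}-M_{i+j+2})_{i,j=0}^{r-1}
\label{hankel}
\end{equation}
are positive semidefinite.

\begin{theorem}\label{main}
If $\Delta\ge\pi/q$, then $(\chi_2,\dots,\chi_N)$ is $q$-admissible for every $N$ and
every real $x$. In particular,
\begin{equation}
\Delta\le\frac{\pi}{\sqrt{\K}},\qquad
\K=\max\big\{\kappa\sigma^2,\;3(S\sigma)^2-2\kappa\sigma^2\big\},
\label{bound}
\end{equation}
and Eq.~(\ref{MSbound}) holds with $c=1$, but with no larger constant. Conversely, for
integer $q$, the ratios $(R_3,\dots,R_N)$ of any $q$-admissible vector are a limit of
those of partition functions (\ref{Z}) with $\Delta=\pi/q$.
\end{theorem}

\begin{proof}
If $\Delta\ge\delta$, the sum in Eq.~(\ref{sumrule}) is empty. By Eq.~(\ref{G}),
$\chi_2(x+h)=\int G_t(h)\,d\nu(t)$, where $\nu$ is the image of
$\phi(x-E)d\rho(E)/(VT^3)$ under $E\mapsto t$. Expanding in $h$ gives Eq.~(\ref{adm}).
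At fourth order,
\[
M_0=\chi_2,\qquad M_1=\chi_3/q,\qquad M_2=(\chi_2+2\chi_4/q^2)/3.
\]
The conditions $M_1^2\le M_0M_2$ and $M_2\le M_0$ become
\begin{equation}
\tfrac32(S\sigma)^2-\tfrac12q^2\le\kappa\sigma^2\le q^2,
\label{band}
\end{equation}
which for $q=\pi/\Delta$ is Eq.~(\ref{bound}).

For the converse take $Z=\prod_i(1+e^{q(z-E_i)})^{n_i}$ with positive integers $n_i$.
It has $\Delta=\pi/q$, and $\nu$ has atoms at the points $t_i$ with weights
proportional to $n_i\phi(x-E_i)$. After normalization, these measures are weakly dense
among probability measures on $[-1,1]$.

To obtain $c=1$ it suffices to show $|\phi^{(n)}(a)|/\phi(a)\le(n+2)!/\delta^n$ for
real $a$. For $n\le4$ this follows from $|Q_n|\le1$ and $\pi^n\le(n+2)!$. Let $n\ge5$
and $u=|a|/\delta$. If $u\ge2$, then on $|h|=\delta$ we have
$|\phi(a+h)|/\phi(a)\le\cosh^2\pi/\sinh^2(\pi/2)<26$, and Cauchy's estimate gives the
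bound $26\,n!/\delta^n$. If $u\le2$, the expansion
$\phi(a)=-\sum_{k\,{\rm odd}}(a-ik\delta)^{-2}$ gives
\[
\frac{|\phi^{(n)}(a)|}{\phi(a)}
\le\frac{(n+1)!}{\delta^n}\,\frac{\cosh^2(\pi u/2)}{(1+u^2)^{n/2}}
<\frac{7\,(n+1)!}{\delta^n}.
\]
The last step uses $\cosh(\pi u/2)\le(1+u^2)e^{(\pi^2/8-1)u^2}$, from the product
formula for $\cosh$. Both bounds are at most $(n+2)!/\delta^n$. No $c>1$ is possible,
since the Taylor series of $\ln Z$ about the real part of a lowest zero has radius
$\Delta$.
\end{proof}

The hadron resonance gas has $\kappa\sigma^2=1$ and $S\sigma=\tanh x$, so $\K=1$ and
Eq.~(\ref{bound}) returns the trivial $\Delta\le\pi$. The usual baseline is therefore
exactly the threshold at which the kurtosis starts to constrain the zeros. A peak of
height $\kappa\sigma^2>1$ forces a zero with
$|\Im\mu_B|\le\pi T/\sqrt{\kappa\sigma^2}$. A dip constrains the zeros once it falls
below $[3(S\sigma)^2-1]/2$, so it has to be read together with the skewness. At
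vanishing chemical potentials, where odd cumulants are zero, the matrices
(\ref{hankel}) for $N=6$ add two conditions suited to lattice data:
\begin{equation}
R_6\le q^4,\qquad 2q^4+5R_4q^2+3R_6-10R_4^2\ge0.
\end{equation}

Taken together, the conditions lose no information about $\Delta$. Let $\Delta_N(x)$ be
the supremum of $\pi/q$ over all $q$ for which $(\chi_2,\dots,\chi_N)$ at $x$ is
$q$-admissible. In particular $\Delta_4=\pi/\sqrt{\K}$.

\begin{theorem}\label{conv}
At every real $x$, one has $\Delta_4\ge\Delta_5\ge\dots\ge\Delta$ and
$\Delta_N\to\Delta$.
\end{theorem}

\begin{proof}
Monotonicity follows from the definition, and $\Delta_N\ge\Delta$ from
Theorem~\ref{main}. Let $\delta_*=\lim\Delta_N$. Choose admissible values
$q_N\to q_*=\pi/\delta_*$, with measures $\nu_N$. These all have mass $\chi_2$, so a
subsequence converges weakly to some $\nu$, and Eq.~(\ref{adm}) holds with $q_*$ and
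$\nu$ for all $n$. Hence $\chi_2(x+h)=\int G_t(h)\,d\nu$ near $h=0$. The right side is
analytic for $|\Im h|<\delta_*$ (it is constant if $q_*=0$). The left side is
meromorphic with a pole at every zero of $Z$. Therefore $\delta_*\le\Delta$.
\end{proof}

The limit is set by the zero closest to the real axis, even when that zero lies far
outside the disc of convergence of the Taylor series at $x$. This also means that the
zero responsible for a small $\Delta_N$ might belong to another transition at very high
density, such as the onset of color superconductivity. The next result removes this
ambiguity. For $L>0$ define
\begin{align}
D&=\sum_{l\ge0}(1+l)e^{-\pi l}\big[\chi_1(x+L_l)-\chi_1(x-L_l)\big],
\qquad L_l=L+(l+\tfrac52)\delta,\\
\epsilon_n&=q^{n+1}D\,(qL+n+8)\sum_{m\ge1}m^{n+1}e^{-mqL}.
\end{align}
We say that the \emph{$(\delta,L)$ test} is passed at order $N$ if there are numbers
$|r_n|\le\epsilon_n$ for which $(\chi_{n+2}-r_n)_{n=0}^{N-2}$ is $q$-admissible. Since
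$D$ is multiplied by $e^{-qL}$, a rough upper bound on the density is enough in
practice.

\begin{theorem}\label{local}
Let $qL\ge5$. If $Z$ has no zero in the rectangle $|\Re z-x|<L$, $|\Im z|<\delta$, then
the $(\delta,L)$ test at $x$ is passed at every order, and
\begin{equation}
\chi_4\le q^2\chi_2+2q^3D\,e^{-qL}.
\label{localbound}
\end{equation}
\end{theorem}

\begin{proof}
Put $r_n=(VT^3)^{-1}\sum_{y_j<\delta}K_{y_j}^{(n)}(x-x_j)$. By Lemma~\ref{lem}, the
numbers $\chi_{n+2}-r_n$ are $q$-admissible. It remains to bound $r_n$.

We first count zeros. For real $a$, the box $|\Re z-a|\le\delta/2$, $|\Im z|<\delta$
lies within distance $\sqrt5\,\delta/2$ of $a$. Suppose it contains $\mathcal N$
conjugate pairs. Jensen's formula on the circle of radius $2\delta$,
Eq.~(\ref{ridge}) and the convexity of $\ln Z$ give
\[
\mathcal N\ln\frac{16}{5}
\le\int_0^{2\pi}\frac{d\vartheta}{2\pi}\ln\frac{Z(a+2\delta\cos\vartheta)}{Z(a)}
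\le\frac{2}{q}\big[C_1(a+2\delta)-C_1(a-2\delta)\big].
\]
Apply this at $a=x\pm[L+(l+\frac12)\delta]$. The two intervals $[a-2\delta,a+2\delta]$
are disjoint, because $L>3\delta/2$. Since $\ln(16/5)>1$, the number $\mathcal N_l$ of
zeros with $y_j<\delta$ and $L+l\delta\le|x_j-x|<L+(l+1)\delta$ obeys
\begin{equation}
\mathcal N_l\le\frac2q\big[C_1(x+L_l)-C_1(x-L_l)\big].
\label{count}
\end{equation}
By hypothesis, every zero with $y_j<\delta$ belongs to one of these groups, $l\ge0$.

The $n$th derivative in $s$ of the $m$th summand in Eq.~(\ref{kernel}) is
\begin{equation}
(-m)^ne^{-ms}\big[(n+1-ms)\sin m\theta-m(2\pi-\theta)\cos m\theta\big].
\label{deriv}
\end{equation}
Its modulus is at most $m^{n+1}(s+n+8)e^{-ms}$. In group $l$ we have $s\ge qL+\pi l$,
so this is at most $(1+l)e^{-\pi l}\,m^{n+1}(qL+n+8)e^{-mqL}$. Summing with
Eq.~(\ref{count}) gives $|r_n|\le(2/\pi)\epsilon_n$.

Finally, admissibility gives $\chi_4-q^2\chi_2\le r_2-q^2r_0$. By Eq.~(\ref{deriv}),
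the $m=1$ term of $K_y''-q^2K_y$ is $(2q^4/\pi)e^{-s}\sin\theta$. Thus
\[
|K_y''-q^2K_y|\le\frac{q^4e^{-s}}{\pi}
\Big\{2+\sum_{m\ge2}\big[m^3(s+10)+m(s+8)\big]e^{-(m-1)s}\Big\}\le q^4e^{-s}
\]
for $s\ge5$, because the sum decreases with $s$ and is below $1.1$ at $s=5$.
Equation~(\ref{count}) now yields Eq.~(\ref{localbound}).
\end{proof}

As an illustration take $(\mu_B,T)=(500,125)$~MeV, close to the peaks predicted in
Refs.~\cite{XLH,Lu}, with $q=2$ and $L=4$. Assume for this example that $|\chi_1|$ does
not exceed the value $|x|/3+|x|^3/(27\pi^2)$ for three free massless flavors. Then
$D<14$, and the last term of Eq.~(\ref{localbound}) is below $0.08$. Finding
$\chi_4>4\chi_2+0.08$ at this one point would establish a zero with
$0<\Re\mu_B<1000$~MeV and $|\Im\mu_B|<197$~MeV.

We now pass to the thermodynamic and continuum limits. Consider a sequence of systems
(\ref{Z}), labelled by $V$, for which $p_V=\ln Z_V/(VT^3)$ converges on the real axis
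to $p=P/T^4$ after subtraction of the vacuum term. Assume that the densities obey a
polynomial bound in $x$ that is uniform in $V$. Let $p$ be analytic near $x$, and apply
the tests to its derivatives. If $p'$ jumps at $x\pm L_l$, the outer one-sided value is
used in $D$. By a CEP at $x_E$ we mean that $p$ is analytic on the real interval from
$x$ up to $x_E$, and that $\chi_2$ is unbounded on approaching $x_E$.

\begin{corollary}\label{cor}
(a) For every $N$, $\limsup_V\Delta(Z_V)\le\Delta_N$. If a $(\delta,L)$ test with
$qL\ge5$ fails at some order, or Eq.~(\ref{localbound}) is violated, then $Z_V$ has a
zero in the corresponding rectangle for all large $V$.

(b) If the isotherm has a CEP at $x_E$, then $\Delta_N\to0$, and every $(\delta,L)$
test with $L>|x_E-x|$ fails at a finite order.
\end{corollary}

\begin{proof}
(a) Suppose the strip $|\Im z|<\delta$, or the rectangle, is free of zeros along a
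subsequence. There $p_V$ is analytic, and $\Re p_V(z)\le p_V(\Re z)$ is locally bounded
above uniformly in $V$. By the Borel--Carath\'eodory and Vitali theorems, $p_V$
converges with all derivatives at $x$. Convexity and the polynomial bound give
$\limsup D_V\le D$. Admissibility is preserved under limits, by weak compactness of the
measures. So $p$ satisfies the conditions of Theorem~\ref{main} or
Theorem~\ref{local}, respectively. This is the contrapositive of (a).

(b) If $\lim\Delta_N>0$, the proof of Theorem~\ref{conv} continues $\chi_2$
analytically from $x$ to a strip around the real axis. If a $(\delta,L)$ test is passed
at all orders, a diagonal subsequence gives $\nu$ and $|r_n|\le\epsilon_n$ with
\[
\chi_2(x+h)=\int G_t(h)\,d\nu+\sum_n r_n\frac{h^n}{n!}.
\]
The series converges for $|h|<L$, because
\[
\sum_n\epsilon_n\frac{|h|^n}{n!}=qD\sum_{m\ge1}m\,(qL+8+mq|h|)\,e^{-mq(L-|h|)}.
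\]
So $\chi_2$ continues to the region $|h|<L$, $|\Im h|<\delta$. In either case the
continuation equals $\chi_2$ between $x$ and $x_E$ and is bounded near $x_E$, a
contradiction.
\end{proof}

The tests also determine the position of the CEP. Suppose $x_E$ is the real
accumulation point of zeros nearest to $x$. For $L<|x_E-x|$, a thin enough rectangle is
free of zeros for large $V$, so its test is passed at all orders. Hence $|x_E-x|$ is
exactly the infimum of those $L$ for which the test eventually fails for every
$\delta\le\pi L/5$.

The kurtosis alone cannot replace this sequence of tests, even if it is known along the
whole freeze-out line.

\begin{proposition}\label{nogo}
Let $T_f(\mu_B)>0$ and $F(\mu_B)\ge0$ be continuous on $[0,\mu_{\max}]$, and let
$\eta>0$. There is a charge-conjugation symmetric ideal Fermi gas, with a
temperature-independent spectrum and no phase transition at any $T>0$, for which
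$|\kappa\sigma^2-F|<\eta$ along the line $T=T_f(\mu_B)$.
\end{proposition}

\begin{proof}
Extend $F/T_f^2$ to an even, continuous, non-negative function on the real line. The
solution of $f''=(F/T_f^2)f$ with $f(0)=1$, $f'(0)=0$ is even and satisfies $f\ge1$.
Multiply it by a smooth, even, non-negative cutoff of compact support that equals $1$
near $[-\mu_{\max},\mu_{\max}]$. For an odd positive integer $b$ set
\[
P=\frac Tb\int_0^\infty d\omega\,f(\omega)
\sum_\pm\ln\big[1+e^{b(\pm\mu_B-\omega)/T}\big].
\]
This is the pressure of free fermions with baryon number $\pm b$ and energies
$b\omega$. It is analytic for $T>0$ and real $\mu_B$. Its second derivative in $\mu_B$
is the convolution of $f$ with $(b/4T)\sech^2(b\mu_B/2T)$, a kernel of unit mass and
width of order $T/b$. As $b\to\infty$, therefore, $\partial_{\mu_B}^2P\to f$ and
$\partial_{\mu_B}^4P\to f''$ uniformly along the line. Hence
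$\kappa\sigma^2\to T_f^2f''/f=F$ uniformly.
\end{proof}

This gas is a counterexample and is not meant to describe QCD. It shows that the step
from a peak to a CEP in Ref.~\cite{XLH} needs dynamical input. Its gap $\Delta=\pi/b$
is small, as Theorem~\ref{main} requires for a high peak, but never closes.

Lastly, consider two standard distortions of the measured cumulants, each taken
separately. Neither can make Eq.~(\ref{bound}) report a zero that is not there.

The first is binomial acceptance with probability $\alpha$, which describes detector
efficiency and the selection of protons among nucleons \cite{KA}. If antibaryons are
neglected, so that $B\ge0$, it replaces $w$ by $1-\alpha+\alpha w$ in the generating
polynomial $\langle w^B\rangle$. This map sends the sector $|\arg w|<\Delta$ into
itself, so the accepted distribution has a gap $\Delta'\ge\Delta$. Applying
Theorem~\ref{main} to that distribution gives $\Delta\le\pi/\sqrt{\K'}$, where $\K'$ is
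formed from the uncorrected cumulants.

The second is global baryon number conservation. For a fraction $\alpha$ of a large
uniform system, Eqs.~(17) and (18) of Ref.~\cite{SAM} give
$R_3'=(1-2\alpha)R_3$ and $R_4'=(1-3\gamma)R_4-3\gamma R_3^2$, where
$\gamma=\alpha(1-\alpha)\le1/4$. Since $\K\ge R_3^2\ge0$, we have $R_4'\le\K$.
Moreover,
\begin{equation}
3R_3'^{\,2}-2R_4'=(1-2\gamma)(3R_3^2-2R_4)+2\gamma R_4\le\K.
\end{equation}
Thus $\K'\le\K$, and $\Delta\le\pi/\sqrt{\K'}$ holds without knowledge of $\alpha$.

\section{Summary}

We have shown that a system with Lee--Yang gap $\Delta$ has the baryon number
fluctuations of an ideal Fermi gas of charge $\pi/\Delta$. The skewness and kurtosis at
one point therefore bound the gap through Eq.~(\ref{bound}), with the optimal constant.
Higher cumulants give decreasing bounds that converge to the gap, and
Theorem~\ref{local} confines the responsible zeros to a finite range of $\Re\mu_B$. In
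the thermodynamic limit, the full sequence of tests detects a CEP on the isotherm and
fixes its distance from the point of measurement. The kurtosis peak of the rPNJL model
and of functional QCD thus has a precise model-independent meaning: its height limits
how far the zeros can be from the real axis. It does not alone imply that they reach
the axis.

We have not produced new coordinates for the CEP or analyzed data, and we have no
estimate of the rate at which $\Delta_N$ converges. The bounds concern equilibrium
cumulants. Volume fluctuations and non-equilibrium evolution must be controlled before
they are applied to collisions.

\begin{thebibliography}{99}
\bibitem{Stephanov} M.~A.~Stephanov, Phys. Rev. Lett. \textbf{102}, 032301 (2009);
\textbf{107}, 052301 (2011).
\bibitem{STAR} STAR Collaboration, Phys. Rev. Lett. \textbf{126}, 092301 (2021);
\textbf{135}, 142301 (2025).
\bibitem{XLH} K.~Xu, Z.~Li, M.~Huang, \emph{QCD critical end point from a realistic
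PNJL model}, arXiv:1810.03524.
\bibitem{Ripples} W.-j.~Fu, X.~Luo, J.~M.~Pawlowski, F.~Rennecke, S.~Yin,
Phys. Rev. D \textbf{111}, L031502 (2025).
\bibitem{Lu} Y.~Lu, C.~S.~Fischer, F.~Gao, Y.-x.~Liu, J.~M.~Pawlowski,
arXiv:2603.09336.
\bibitem{FP} C.~S.~Fischer, J.~M.~Pawlowski, arXiv:2606.03703.
\bibitem{LY} C.~N.~Yang, T.~D.~Lee, Phys. Rev. \textbf{87}, 404 (1952);
M.~A.~Stephanov, Phys. Rev. D \textbf{73}, 094508 (2006).
\bibitem{FG} C.~Flindt, J.~P.~Garrahan, Phys. Rev. Lett. \textbf{110}, 050601 (2013).
\bibitem{Pade} G.~Ba\c{s}ar, Phys. Rev. C \textbf{110}, 015203 (2024);
D.~A.~Clarke et al., Phys. Rev. D \textbf{112}, L091504 (2025);
G.~Ba\c{s}ar, M.~Pradeep, M.~Stephanov, arXiv:2603.23635.
\bibitem{Clarke} D.~A.~Clarke et al., arXiv:2612.03935.
\bibitem{MS} M.~Michelen, J.~Sahasrabudhe, \emph{Central limit theorems and the
geometry of polynomials}, arXiv:1908.09020.
\bibitem{EF} A.~Eremenko, A.~Fryntov, \emph{Stability in the Marcinkiewicz theorem},
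arXiv:2106.14078.
\bibitem{HST} N.~Heerten, H.~Sambale, C.~Th\"ale, arXiv:2207.08469, Theorem~2.1.
\bibitem{Pitman} J.~Pitman, J. Combin. Theory A \textbf{77}, 279 (1997).
\bibitem{KFB} D.~Kambly, C.~Flindt, M.~B\"uttiker, Phys. Rev. B \textbf{83}, 075432
(2011).
\bibitem{BDPW} R.~W.~Barnard, W.~Dayawansa, K.~Pearce, D.~Weinberg,
Proc. Amer. Math. Soc. \textbf{113}, 77 (1991).
\bibitem{KN} M.~G.~Krein, A.~A.~Nudelman, \emph{The Markov Moment Problem and Extremal
Problems} (AMS, 1977), Ch.~III.
\bibitem{KA} M.~Kitazawa, M.~Asakawa, Phys. Rev. C \textbf{86}, 024904 (2012).
\bibitem{SAM} V.~Vovchenko, O.~Savchuk, R.~V.~Poberezhnyuk, M.~I.~Gorenstein, V.~Koch,
Phys. Lett. B \textbf{811}, 135868 (2020), arXiv:2003.13905.
\end{thebibliography}

\end{document}
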